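# Optimal measure estimates for KAM tori under Rüssmann's condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a real-analytic integrable Hamiltonian that is non-degenerate in the sense of Rüssmann, with index $\mu$. We prove that, after an analytic perturbation of size $\varepsilon$, the complement of the KAM tori has measure $O(\varepsilon^{1/(\mu+1)})$. The exponent is optimal for every $\mu$ and every number $d\ge2$ of degrees of freedom; the classical schemes give at best $1/(2\mu)$. The estimate follows from a geometric bound in terms of the sets where $K$ degenerates. We also show that the measure is $O(\sqrt\varepsilon)$ for generic $K$, even when the Hessian is singular on the domain. For strictly convex $K$, the tori fill the complement of the pendulum zones of the low-order resonances, up to measure $O(\varepsilon^\infty)$.

## 1 Introduction

**a.** Consider a real-analytic Hamiltonian
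$$H(y,x)=K(y)+\varepsilon P(y,x),\qquad (y,x)\in\mathbb R^d\times\mathbb T^d,\quad d\ge2,$$
with actions near a compact set $\mathcal D$. If $\det K''\ne0$, the points that lie on no KAM torus form a set of measure $O(\sqrt\varepsilon)$ [Nei81, Pös82], and the pendulum shows that this is optimal. The dependence of the constant on $\mathcal D$ is made explicit in [BC18, CK21].

The tori persist under a much weaker hypothesis, due to Rüssmann: the image of the frequency map $\omega=\nabla K$ should lie in no hyperplane through the origin. On a connected domain this condition is sufficient [CS94, XYQ97, Rüs01] and necessary [Sev95]. Its *index* is the least $\mu$ such that, at every point of $\mathcal D$, the partial derivatives of $\omega$ of orders $0,\dots,\mu$ span $\mathbb R^d$.

**b.** We ask how large the complement of the tori can be under Rüssmann's condition.

The known proofs discard the actions whose frequency is not Diophantine with constant $\alpha$. These have measure $O(\alpha^{1/\mu})$; see [Pya69], [Rüs01, §17] and, for a recent use, [BF21]. The smallness condition is at best $\varepsilon\lesssim\alpha^2$, so the outcome is at best $O(\varepsilon^{1/(2\mu)})$. To our knowledge the optimal exponent was not known for any $\mu\ge2$.

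The loss comes from comparing all the divisors $k\cdot\omega$ with a single constant $\alpha$ and a single bound on $K''$. At a degenerate resonance, however, $k\cdot\omega$ and its gradient are small together. We therefore measure each divisor against its own size on a small ball. The radius of the ball depends on the point: it is the scale at which the non-degeneracy of $K$ overtakes the perturbation.

**c.** Let $\mathfrak m(\varepsilon)$ be the supremum, over $P$ in the unit ball of a space of analytic functions, of the measure of the part of $\mathcal D\times\mathbb T^d$ not covered by KAM tori. We treat three cases.

(A) (*General case*) If $K$ has index $\mu$ and amount of non-degeneracy $\beta$, then
$$\mathfrak m(\varepsilon)\le C\,(\varepsilon/\beta)^{1/(\mu+1)} .$$
This is optimal in $\varepsilon$ and $\beta$, for all $d$ and $\mu$ (Theorems 4 and 7). No absolute upper bound on $\omega$ or $K''$ is needed, so the estimate is uniform for systems with several time scales (Corollary 5).

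(B) (*Generic case*) For an open and dense set of Hamiltonians $K$, one has $\mathfrak m(\varepsilon)\le C\sqrt\varepsilon$ (Theorem 8). This includes open sets of Hamiltonians of index 2, for which the classical bound is $\varepsilon^{1/4}$.

(C) (*Convex case*) Let $K$ be strictly convex, with possibly singular Hessian. Outside the pendulum zones of the resonances of order $O(\log\frac1\varepsilon)$, the tori miss a set of measure smaller than any power of $\varepsilon$ (Theorem 9). In this case the exponent of $\mathfrak m$ may depend on arithmetic properties of $K$.

**d. Remarks**

(i) We count only primary tori, that is, analytic graphs over $\mathbb T^d$. For secondary tori under stronger non-degeneracy assumptions, see [BC23, BBCZ25].

(ii) The iteration in Appendix A is Arnold's [Arn63]. The passage from the measure of the discarded actions to the measure in phase space, through a volume-preserving conjugacy, follows [CK21, §3]; we use cut-off Hamiltonians in place of the Lipschitz extension used there. The radius described in **b** is analogous to the critical radius of a Schrödinger operator [She95]. The normalization in §3.4 is the usual one for convex functions of finite type [BNW88].

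(iii) We do not determine the order of $\mathfrak m(\varepsilon)$ for each individual $K$, and we do not compute the constants.

**e.** Section 2 fixes the notation and states a local KAM theorem. Section 3 derives from it a geometric estimate (Theorem 3) and then treats cases (A), (B), (C) and the lower bounds. Appendix A proves the local theorem. Appendix B contains three lemmas on doubling, sublevel sets and tubular neighbourhoods.

## 2 A KAM theorem with normalized divisors

### 2.1 Notations

- $|\cdot|$ is the Euclidean norm on $\mathbb R^d$ or $\mathbb C^d$, $|k|_1=\sum|k_j|$, and $\mathbb S$ is the unit sphere of $\mathbb R^d$. We write $\operatorname{meas}$ for outer Lebesgue measure.
- $B_r(y)$ and $\mathbb B_r(y)$ are the open real and complex balls; the centre is omitted when it is $0$. For $E\subset\mathbb R^d$, $B_r(E)$ and $\mathbb B_r(E)$ are the unions of such balls over $y\in E$.
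- $\mathbb T^d=\mathbb R^d/2\pi\mathbb Z^d$, and $\mathbb T^d_s$ is its complex neighbourhood $\max_j|\operatorname{Im}x_j|<s$, where $0<s\le1$. Hamiltonians are real for real arguments, and the equations of motion are $\dot y=-H_x$, $\dot x=H_y$.
- $\omega=\nabla K$. For $\ell\in\mathbb R^d$ we put $\omega_\ell=\ell\cdot\omega$, and $\Sigma_\ell$ is the *complex* zero set of $\omega_\ell$.
- Given an integer $\mu\ge1$, we put
$$\|g\|_{y,r}=\sup_{\mathbb B_r(y)}|g|,\qquad [g]_{y,r}=\max_{0\le i\le\mu}\ \max_{v\in\mathbb S}\ \frac{r^i}{i!}\,|\partial_v^ig(y)| .$$
- A *KAM torus* is an invariant real-analytic Lagrangian graph $y=\Upsilon(x)$ over $\mathbb T^d$ on which the flow is analytically conjugate to a linear flow with Diophantine frequency. Its *slope* is $\sup\|\Upsilon'\|$. The union of all KAM tori is $\mathscr K$, and the union of those of slope at most $\sigma$ is $\mathscr K^\sigma$.
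- $C$ and $c$ denote positive constants that may change from line to line. In Theorems 1, 3 and 4 and in their proofs they depend only on $d$, $\mu$ and the constant $A$ below. Elsewhere they may also depend on the other fixed data.

### 2.2 KAM Theorem

**Theorem 1.** *Let $K$ be holomorphic on $\mathbb B_4$ with bounded gradient, and put $\mathsf N(\ell)=\|\omega_\ell\|_{0,4}$. Assume that, for some $A\ge1$,*
$$\mathsf N(\ell)\ge|\ell|,\qquad[\omega_\ell]_{y,1}\ge\mathsf N(\ell)/A\qquad\forall\,\ell\in\mathbb R^d,\ y\in B_3. \tag{1}$$
*Let $\mathcal R$ be the set of $k\in\mathbb Z^d\setminus\{0\}$ such that $\omega_k$ has a zero in $\mathbb B_4$.*

*There are constants $a=a(d,\mu)$ and $\Lambda=\Lambda(d,\mu,A)$ with the following property. If $P$ is holomorphic on $\mathbb B_4\times\mathbb T^d_s$ and $|P|\le(s/\Lambda)^a$, then the KAM tori of $K+P$ satisfy*
$$\operatorname{meas}\big((B_1\times\mathbb T^d)\setminus\mathscr K^1\big)\le C\sum_{k\in\mathcal R}|k|^{-d-1}. \tag{2}$$

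The proof is given in Appendix A.

**Remark 2.** (i) There is no upper bound on $\mathsf N(\ell)$, which may have very different sizes in different directions.

(ii) The right-hand side of (2) need not be small. What matters is that only the resonances meeting the ball contribute to it.

## 3 Measure estimates

From now on $\mathcal D\subset\mathbb R^d$ is a non-empty bounded set, $R>0$ and $\mathcal U=B_R(\mathcal D)$. The phase space is $\mathcal U\times\mathbb T^d$ and $H=K+\varepsilon P$. Here $K$ is holomorphic on $\mathbb B_R(\mathcal U)$, and $P$ is holomorphic on $\mathbb B_R(\mathcal U)\times\mathbb T^d_s$ with $|P|\le1$. We set
$$\mathfrak m(\varepsilon)=\sup_P\ \operatorname{meas}\big((\mathcal D\times\mathbb T^d)\setminus\mathscr K\big).$$

We use Rüssmann's condition in the following form: for some $\beta>0$ and $A\ge1$,
$$[\omega_\ell]_{y,R}\ge\beta,\qquad\|\omega_\ell\|_{y,R}\le A\,[\omega_\ell]_{y,R}\qquad\forall\,y\in\mathcal U,\ \ell\in\mathbb S. \tag{R}$$
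If $\mathcal D$ is compact and $K$ has index at most $\mu$ on $\mathcal D$, then (R) holds for small $R$ and suitable $\beta,A$, by compactness. If $K$ is a polynomial of degree at most $\mu+1$, then $A$ can be chosen depending only on $d$ and $\mu$.

Two definitions are needed.

- For $0<r\le R$ and $\eta>0$, the *degeneracy set at scale $r$ and level $\eta$* is
$$\mathcal D(r,\eta)=\{y\in\mathcal D:\ r\,\|\omega_\ell\|_{y,r}\le\eta\ \text{ for some }\ell\in\mathbb S\}.$$
- The *$(d-1)$-dimensional content at scale $r$* of a set $E$, denoted $\mathcal H_r(E)$, is the infimum of $\sum_jT_j^{d-1}$ over all covers of $E$ by balls with radii $T_j\in[r,R]$. We put $\mathcal H_r(\emptyset)=0$.

By (R), $r\|\omega_\ell\|_{y,r}\ge\beta R\,(r/R)^{\mu+1}$ for $\ell\in\mathbb S$. Hence
$$\mathcal D(r,\eta)=\emptyset\quad\text{for}\quad r>\sigma(\eta):=R\Big(\frac{\eta}{\beta R}\Big)^{1/(\mu+1)}. \tag{3}$$

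**Theorem 3.** *Assume (R). There is $C_0=C_0(d,\mu,A)$ such that, if $\eta:=C_0s^{-a}\varepsilon$ satisfies $\sigma(\eta)\le R/2$, then*
$$\operatorname{meas}\big((\mathcal D\times\mathbb T^d)\setminus\mathscr K^{\sigma(\eta)}\big)\le C\sum_{r\in2^{\mathbb Z},\ r\le R}r\ \mathcal H_r\big(\mathcal D(r,\eta)\big). \tag{4}$$

**Proof.** Fix $y_0\in\mathcal D$. The function $r\mapsto r\min_{\ell\in\mathbb S}\|\omega_\ell\|_{y_0,r}$ is continuous and strictly increasing, and it tends to $0$ with $r$. It therefore takes the value $\eta$ at a unique radius $\rho=\rho(y_0)\le\sigma(\eta)$. Note that $y_0\in\mathcal D(r,\eta)$ for all $r\le\rho$.

Put $u=\rho/4$ and $\alpha=\eta/\rho$, and consider
$$\tilde H(\xi,x)=(u\alpha)^{-1}H(y_0+u\xi,x).$$
Its flow is that of $H$, up to a constant change of time. Its frequency map is $\omega(y_0+u\xi)/\alpha$, so the first condition in (1) holds by the definition of $\rho$. For $y\in B_{3u}(y_0)$, Lemma B.1 gives
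$$[\omega_\ell]_{y,u}\ge7^{-\mu}A_1^{-1}\|\omega_\ell\|_{y,7u}\ge7^{-\mu}A_1^{-1}\|\omega_\ell\|_{y_0,4u}.$$
This is the second condition in (1), with constant $7^\mu A_1$. Let $\Lambda$ be the corresponding constant of Theorem 1, and take $C_0=4\Lambda^a$. The perturbation in $\tilde H$ is then bounded by $\varepsilon/(u\alpha)=(s/\Lambda)^a$. Theorem 1 gives
$$\operatorname{meas}\big((B_{\rho/4}(y_0)\times\mathbb T^d)\setminus\mathscr K^{\sigma(\eta)}\big)\le C\rho^d\sum_{k\ne0:\ \operatorname{dist}(y_0,\Sigma_k)<\rho}|k|^{-d-1}. \tag{5}$$

By Vitali's covering lemma there are countably many points $y_i\in\mathcal D$, with radii $\rho_i=\rho(y_i)$, such that the balls $B_{\rho_i/20}(y_i)$ are disjoint and the balls $B_{\rho_i/4}(y_i)$ cover $\mathcal D$. Fix $k$ and $r\in2^{\mathbb Z}$, and let
$$I(k,r)=\{i:\ r\le\rho_i<2r,\ \operatorname{dist}(y_i,\Sigma_k)<\rho_i\}.$$
Cover $\mathcal D(r,\eta)$ by balls $B_{T_j}(z_j)$ with $r\le T_j\le R$. For $i\in I(k,r)$, the ball $B_{\rho_i/20}(y_i)$ is contained in $\mathcal U$, in some $B_{2T_j}(z_j)$, and in the $3r$-neighbourhood of $\Sigma_k$. By disjointness and Lemma B.3,
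$$\sum_{i\in I(k,r)}\rho_i^d\le C\,r\sum_jT_j^{d-1}.$$
Taking the infimum over covers, this sum is at most $Cr\,\mathcal H_r(\mathcal D(r,\eta))$, uniformly in $k$. Now sum (5) over $i$ and use $\sum_k|k|^{-d-1}<\infty$. ∎

### 3.1 General case

Let $n_R$ be the least number of balls of radius $R$ that cover $\mathcal D$.

**Theorem 4.** *Assume (R). Then, for every $\varepsilon>0$,*
$$\mathfrak m(\varepsilon)\le C\,n_R\,R^d\Big(\frac{\varepsilon}{s^a\beta R}\Big)^{1/(\mu+1)}. \tag{6}$$
*The same bound holds if one counts only the tori of slope at most $\sigma(C_0s^{-a}\varepsilon)$.*

**Proof.** Let $\eta=C_0s^{-a}\varepsilon$. If $\sigma(\eta)>R/2$, then (6) follows from $\operatorname{meas}\mathcal D\le Cn_RR^d$. Otherwise apply (4). Every content is at most $n_RR^{d-1}$, and by (3) only the scales $r\le\sigma(\eta)$ contribute. ∎

Since (6) involves the upper bounds on $K$ only through $A$, it applies uniformly to properly degenerate systems.

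**Corollary 5.** *Split the actions into blocks, $y=(y^1,\dots,y^n)$. Let $K_j$ be real-analytic near a compact set $\mathcal D$ and depend only on $y^1,\dots,y^j$. Assume that, at every point of $\mathcal D$, the derivatives of orders $0,\dots,\mu$ of*
$$\Omega=(\partial_{y^1}K_1,\dots,\partial_{y^n}K_n)$$
*span $\mathbb R^d$. For small $R$ there are $c,C>0$ such that, whenever $0<\delta_{j+1}\le c\,\delta_j$ for all $j<n$, the Hamiltonian $K=\sum_j\delta_jK_j$ satisfies*
$$\mathfrak m(\varepsilon)\le C\,(\varepsilon/\delta_n)^{1/(\mu+1)}.$$

**Proof.** Put $\tilde\ell=(\delta_1\ell^1,\dots,\delta_n\ell^n)$, so that $|\tilde\ell|\ge\delta_n|\ell|$. Then $\omega_\ell=\tilde\ell\cdot(\Omega+E)$, where $E$ is holomorphic and $O(c)$ on $\mathbb B_R(\mathcal U)$. For small $c$, condition (R) holds with $A$ and $\delta_n/\beta$ independent of the $\delta_j$. Apply Theorem 4. ∎

This is the setting of Han, Li and Yi [HLY10]. There the $\delta_j$ are powers of a small parameter $t$, one has $\varepsilon=t\delta_n$, and the measure bound is $O(t^{\theta/\mu})$ with $\theta<1/5$. Corollary 5 gives $O(t^{1/(\mu+1)})$.

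### 3.2 Lower bounds

For $k\in\mathbb Z^d\setminus\{0\}$, the *pendulum zone* $Z_k(\eta)$ is the set of $y\in\mathcal D$ with the following property: there is a segment $[y,y']\subset\mathcal U\cap(y+\mathbb Rk)$ such that $\omega_k(y')=0$ and $|K-K(y)|\le\eta$ on $[y,y']$.

**Proposition 6.** *For every $k\ne0$,*
$$\mathfrak m(\varepsilon)\ge\tfrac13(2\pi)^d\operatorname{meas}Z_k\big(\tfrac12\varepsilon e^{-s|k|_1}\big).$$

**Proof.** Take $P=e^{-s|k|_1}\cos(k\cdot x)$ and put $\varepsilon'=\varepsilon e^{-s|k|_1}$. Let $y=\Upsilon(x)$ be a KAM torus. Its orbits are dense in it and $\dot y$ is parallel to $k$. Hence $J=\Upsilon(\mathbb T^d)$ is a segment parallel to $k$, and
$$K(\Upsilon(x))+\varepsilon'\cos(k\cdot x)=h \tag{7}$$
for some constant $h$.

Suppose that $\omega_k(\Upsilon(x_0))=0$. Differentiating (7) gives $\sin(k\cdot x_0)=0$. Then $y$ and $k\cdot x$ are constant along the orbit through $(\Upsilon(x_0),x_0)$, which contradicts density. So $\omega_k\ne0$ on $J$. It follows that $K$ is monotone on $J$, and by (7) its values at the endpoints are $h\pm\varepsilon'$.

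Let $(y,x)$ lie on the torus, with $|\cos(k\cdot x)|<1/2$. A segment in $y+\mathbb Rk$ from $y$ to a zero of $\omega_k$ passes through an endpoint of $J$, where $|K-K(y)|>\varepsilon'/2$. Hence $y\notin Z_k(\varepsilon'/2)$. The condition $|\cos(k\cdot x)|<1/2$ holds on one third of $\mathbb T^d$, and the claim follows. ∎

We write $f\asymp g$ when $f/g$ lies between two positive constants.

**Theorem 7.** *Let $\mathcal D=\overline B_1$ and $R=1$.*

*(i) Let $\mu\ge1$, $\kappa>0$ and $K=\kappa\,(y_1^{\mu+1}+y_2^2+\dots+y_d^2)$. Then $K$ has index $\mu$, and it satisfies (R) with $\beta\asymp\kappa$ and $A$ independent of $\kappa$. Moreover*
$$\mathfrak m(\varepsilon)\asymp(\varepsilon/\kappa)^{1/(\mu+1)}\qquad\text{for }\varepsilon\le\kappa .$$

*(ii) Let $y=(y',y'')\in\mathbb R^j\times\mathbb R^{d-j}$ with $1\le j\le d$, let $m\ge4$ be even, and let $K=|y'|^m+|y''|^2$. Then, as $\varepsilon\to0$,*
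$$\mathfrak m(\varepsilon)\asymp\begin{cases}\varepsilon^{j/m}&\text{if }2j<m,\\ \sqrt\varepsilon\,\log(1/\varepsilon)&\text{if }2j=m,\\ \sqrt\varepsilon&\text{if }2j>m.\end{cases}$$

Part (i) shows that Theorem 4 is optimal. Part (ii) shows that Theorem 3 can be exact, logarithms included, where Theorem 4 is not.

**Proof.** (i) The statements on the index and on (R) follow from
$$\omega_\ell=\kappa\Big((\mu+1)\ell_1y_1^\mu+2\sum_{i\ge2}\ell_iy_i\Big).$$
The upper bound is (6). For $k=e_1$, the zone $Z_k(\eta)$ contains $\{y\in\mathcal D:\kappa|y_1|^{\mu+1}\le\eta\}$, and Proposition 6 gives the lower bound.

(ii) Condition (R) holds with $\mu=m-1$. For $\ell\in\mathbb S$, $y\in\mathcal D$ and $r\le1$ we have
$$\|\omega_\ell\|_{y,r}\ge c\,r\,(|y'|+r)^{m-2}.$$
Indeed, if $|\ell''|\ge1/2$, then $|\nabla\omega_\ell|\ge1$. If $|\ell'|\ge1/2$, then $|\nabla\omega_\ell|\ge c|y'|^{m-2}$, and a derivative of $\omega_\ell$ of order $m-1$ is at least $c$.

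So on $\mathcal D(r,\eta)$ we have $|y'|+r\le T:=C(\eta/r^2)^{1/(m-2)}$. This set is empty for $r>C\eta^{1/m}$. Covering it by balls of radius $\min(1,T)$, we see that its content is at most $C\min(1,T)^{j-1}$. Theorem 3 now gives, with $r$ dyadic,
$$\mathfrak m(\varepsilon)\le C\sqrt\eta+C\sum_{\sqrt\eta\le r\le C\eta^{1/m}}r\,(\eta/r^2)^{(j-1)/(m-2)} .$$
The power of $r$ in the sum is $(m-2j)/(m-2)$, and the three upper bounds follow.

For the lower bounds write $y'=(y_1,w)$. The zone $Z_{e_1}(\eta)$ contains the points of $\mathcal D$ with
$$|y_1|\le c\min\big(\eta^{1/m},\ \sqrt\eta\,|w|^{1-m/2}\big).$$
Integrate over $w\in\mathbb R^{j-1}$ and $y''$, and apply Proposition 6. ∎

### 3.3 Generic case

Let $K$ be real-analytic near a compact set $\mathcal D$. For $\ell\in\mathbb S$ define
$$\Psi(y,\ell)=\big(\ell\cdot\omega(y),\,K''(y)\ell\big)\in\mathbb R^{d+1}.$$
The zeros of $\Psi$ correspond to the points where the index exceeds 1. We call $K$ *regular on $\mathcal D$* if $\Psi$ is a submersion at each of its zeros in $\mathcal D\times\mathbb S$.

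**Theorem 8.** *(i) Regularity is an open condition in the $C^3$ topology. For every $K$ and almost every polynomial $p$ of degree at most 2, the Hamiltonian $K+p$ is regular.*

*(ii) If $K$ is regular and $R$ is small, then $\mathfrak m(\varepsilon)\le C\sqrt\varepsilon$.*

*(iii) If, in addition, $\omega_k=0$ and $K''k\cdot k\ne0$ at an interior point of $\mathcal D$, for some $k\in\mathbb Z^d$, then $\mathfrak m(\varepsilon)\asymp\sqrt\varepsilon$ as $\varepsilon\to0$.*

**Proof.** (i) Openness follows from compactness. Adding $p=b\cdot y+\frac12\mathsf By\cdot y$, with $\mathsf B$ symmetric, changes $\Psi$ by $(\ell\cdot b+\ell\cdot\mathsf By,\ \mathsf B\ell)$. This is a surjective linear function of $(b,\mathsf B)$, so the parametric transversality theorem applies.

(ii) At a zero of $\Psi$, the variations of $\ell$ account for rank at most $d-1$. Hence $\partial_y\Psi\ne0$, which means that $\omega_\ell$ has a non-zero second derivative. So (R) holds with $\mu=2$ and some $R\le1$.

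Near each of its zeros, $\Psi$ is, in suitable coordinates, the projection onto $d+1$ of the $2d-1$ variables. By compactness, for $t\le R$ the projection of $\{|\Psi|\le t\}$ to $\mathcal D$ is covered by $Ct^{-(d-2)}$ balls of radius $t$.

Let $y\in\mathcal D(r,\eta)$. Cauchy's estimate gives $|\Psi(y,\ell)|\le2\eta/r^2$ for some $\ell$, and (3) gives $r\le C\eta/r^2$. Taking $t=C\eta/r^2$, we obtain
$$\mathcal H_r(\mathcal D(r,\eta))\le C\min(1,\eta/r^2).$$
The sum in (4) is therefore at most $C\sqrt\eta$.

(iii) Near the given point, $\{\omega_k=0\}$ is a hypersurface transversal to $k$. On each line parallel to $k$, the function $K$ has a critical point on this hypersurface. So $\operatorname{meas}Z_k(\eta)\ge c\sqrt\eta$, and Proposition 6 applies. ∎

Points of index 2 cannot in general be removed by a small change of $K$. For example, if
$$K=y_2+y_1^2y_2+\tfrac12\sum_{i\ge3}y_i^2,$$
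then $\Psi$ vanishes at $(0,e_1)$ and is a submersion there. Every nearby Hamiltonian has such a zero.

### 3.4 Convex case

**Theorem 9.** *Let $K$ be real-analytic and strictly convex on a convex open neighbourhood of a compact set $\mathcal D$, and let $R$ be small. For every $n>0$ there is $C>0$ such that, for all small $\varepsilon$ and all $P$,*
$$\operatorname{meas}\big(((\mathcal D\setminus\mathcal Z)\times\mathbb T^d)\setminus\mathscr K\big)\le\varepsilon^n,\qquad\text{where}\quad\mathcal Z=\bigcup_{0<|k|_1\le C\log(1/\varepsilon)}Z_k(C\varepsilon).$$

Thus $\mathfrak m(\varepsilon)$ is bounded from above, as well as from below, by the measures of pendulum zones.

**Proof.** Fix $y_0\in\mathcal D\setminus\mathcal Z$. Put $\omega_0=\omega(y_0)$, $\eta=\Gamma\varepsilon$ and $L=(4n'/s)\log(1/\varepsilon)$. The large constants $\Gamma$ and $n'$ will be chosen in this order, and $\varepsilon$ is then taken small. All estimates are uniform in $y_0$ and $P$.

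*Step 1: normalization.* Since $K$ is analytic and is affine on no segment, there is $m\ge2$ such that
$$\max_{2\le i\le m}|\partial_v^iK(y)|\ge c\qquad\forall\,y\in\mathcal D,\ v\in\mathbb S .$$
Let $q(z)=K(y_0+z)-K(y_0)-\omega_0\cdot z$. By convexity, $\max q(\pm z)=\sup_{|t|\le1}q(tz)$, and for small $z$ this lies between $c|z|^m$ and $C|z|^2$. Hence $\mathcal S=\{z\in B_R:\max q(\pm z)\le\eta\}$ is a small symmetric convex body. John's lemma gives a matrix $M$ with $M\overline B_1\subset\mathcal S\subset M\overline B_{\sqrt d}$, and then
$$\|M\|\le C\eta^{1/m}\le1,\qquad\|M^{-1}\|\le C\eta^{-1/2}\le\varepsilon^{-1}.$$

Put $Q(\xi)=q(M\xi)/\eta$. On every fixed complex ball, $Q$ differs from its Taylor polynomial $Q_m$ of degree $m$ by $O(\eta^{1/m})$. Since $0\le Q\le1$ on $B_1$, the coefficients of $Q_m$ are bounded. For $v\in\mathbb S$ we have $\max Q(\pm\sqrt d\,v)\ge1$. So the polynomial $t\mapsto Q_m(tv)$, which has no constant or linear term, has a coefficient of modulus at least $c$.

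By the equivalence of norms on polynomials, the following statements hold for small $\varepsilon$, with $C_1,c_1,c_2$ depending only on $d$ and $m$.

- (a) $|Q|\le C_1$ on $\mathbb B_4$.
- (b) For $v\in\mathbb S$ and $\xi\in B_2$, some directional derivative of $\partial_vQ$ at $\xi$, of order between $1$ and $m-1$, has modulus at least $c_1$.
- (c) For each fixed $T\ge1$ and all $v\in\mathbb S$, $Q(Tv)\ge c_2T^2$.

For (c) we also used that $Q(tv)$ is non-negative and increasing for $t\ge0$.

*Step 2: the divisors.* Let $\Theta$ be any fixed constant. If the constant in the definition of $\mathcal Z$ is large enough, then
$$|k\cdot\omega_0|\ge\Theta\,\eta\,|M^{-1}k|\qquad\text{for }0<|k|_1\le L. \tag{8}$$
Suppose that this fails for some $k$, and let $v=M^{-1}k/|M^{-1}k|$. Then
$$\eta^{-1}\big(K(y_0+tMv)-K(y_0)\big)=bt+Q(tv),\qquad|b|<\Theta .$$
By (c), this convex function is positive at $t=\pm T$, where $T=\max(1,2\Theta/c_2)$. It therefore has a minimum point in $(-T,T)$. Between $0$ and that point its values lie in $[-\Theta T,0]$. Hence $y_0\in Z_k(\Theta T\Gamma\varepsilon)\subset\mathcal Z$, a contradiction.

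*Step 3: the Hamilton–Jacobi equation.* Consider the Banach algebra of series $f=\sum_kf_k(\xi)e^{ik\cdot x}$, with $f_k$ holomorphic on $\mathbb B_2$, under the norm
$$\|f\|=\sum_ke^{s|k|_1/2}\sup|f_k| .$$
We use the same norm for $\mathbb C^d$-valued series $w$. Put
$$G(w)=Q(\xi+w)-Q(\xi)+\Gamma^{-1}P\big(y_0+M(\xi+w),x\big).$$
Expand in powers of $w$ and use (a) and Cauchy's estimates. This gives $C_2=C_2(d,m,s)$ such that $G$ is $C_2$-Lipschitz on $\{\|w\|\le1/d\}$ and $\|G(0)\|\le C_2/\Gamma$.

Take $\Theta=2C_2$ and $\Gamma\ge d$. By (8), the map
$$w\longmapsto-\eta\sum_{0<|k|_1\le L}\frac{M^{-1}k}{k\cdot\omega_0}\,G(w)_k\,e^{ik\cdot x}$$
is a contraction of the ball $\{\|w\|\le1/\Gamma\}$. Let $w$ be its fixed point, which is real for real arguments, and write $G=G(w)$. Then $\|G\|\le2C_2/\Gamma$.

With $Y=y_0+M\xi$, define
$$S(Y,x)=-\eta\sum_{0<|k|_1\le L}\frac{G_k(\xi)}{ik\cdot\omega_0}\,e^{ik\cdot x}.$$
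Then $S_x=Mw$ and $\|S\|\le1$. Since $H(Y+S_x,x)=K(Y)+\omega_0\cdot S_x+\eta G$, we obtain
$$H(Y+S_x,x)=\tilde K(Y)+\eta\sum_{|k|_1>L}G_ke^{ik\cdot x},\qquad\tilde K(Y):=K(Y)+\eta\,G_0(\xi). \tag{9}$$
By the choice of $L$, the last term is at most $\varepsilon^{n'}$ on $\mathbb B_2\times\mathbb T^d_{s/4}$.

*Step 4: the change of variables.* Take $\Gamma$ so large that $|w|\le1/4$ and $\|\partial_\xi w\|\le1/2$ for $\xi\in\mathbb B_{7/4}$. Consider the relations
$$y=Y+S_x(Y,x),\qquad X=x+S_Y(Y,x).$$
For fixed real $x$, the map $\xi\mapsto\xi+w$ is injective on $B_{3/2}$, and the image of $B_1$ contains $B_{1/2}$. For fixed real $Y$, the matrix $\partial_xX$ is the transpose of $M(I+\partial_\xi w)M^{-1}$. This matrix and its inverse have norm at most $2/\varepsilon$. So $x\mapsto X$ is a local diffeomorphism of $\mathbb T^d$ homotopic to the identity, and hence a diffeomorphism.

The relations thus define a symplectic embedding $\Xi:(Y,X)\mapsto(y,x)$ of $(y_0+MB_{3/2})\times\mathbb T^d$. The image of $(y_0+MB_1)\times\mathbb T^d$ contains $B_{\varepsilon/2}(y_0)\times\mathbb T^d$.

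The function $S$ is bounded by 1 on a complex $\varepsilon/2$-neighbourhood of this domain. Cauchy's estimates and the inverse function theorem therefore give an absolute constant $\nu$ with the following property. The function $x(Y,X)$ extends holomorphically to the $\varepsilon^\nu$-neighbourhood of $(y_0+MB_1)\times\mathbb T^d$, and there $|\operatorname{Im}x|<s/4$ and its first derivatives are at most $\varepsilon^{-\nu}$.

*Step 5: the tori.* We apply Theorem 4 to $H\circ\Xi$ on $\tilde{\mathcal D}=y_0+MB_1$, with $\mu=m-1$ and $\tilde R=\tilde s=\varepsilon^{\nu+m+3}$. By (9), $H\circ\Xi$ is an $\varepsilon^{n'}$-perturbation of $\tilde K$.

Let us check (R). For $\ell\in\mathbb S$ and $v=M^{-1}\ell/|M^{-1}\ell|$,
$$\ell\cdot\nabla\tilde K=\ell\cdot\omega_0+\eta\,|M^{-1}\ell|\ \partial_v(Q+G_0)(\xi).$$
If $\Gamma$ is large, (b) holds on $B_{3/2}$ for $Q+G_0$, with constant $c_1/2$. Since $\|M\|\le1$, for $Y\in B_{\tilde R}(\tilde{\mathcal D})$ we get
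$$[\ell\cdot\nabla\tilde K]_{Y,\tilde R}\ge c\,\eta\,\tilde R^{m-1}\ge\varepsilon^2\tilde R^{m-1}=:\tilde\beta .$$
On $\mathbb B_{\tilde R}(Y)$, the function $\ell\cdot\nabla\tilde K$ differs from its Taylor polynomial of degree $m-1$ by at most $C(\tilde R/\varepsilon)^m\le\tilde\beta$. So (R) holds with $A=A(d,m)$.

The numbers $\tilde R,\tilde s,\tilde\beta$ are powers of $\varepsilon$ that do not depend on $n'$. For large $n'$, Theorem 4 therefore shows that the KAM tori $Y=\Upsilon(X)$ of slope at most $\varepsilon^{\nu+2}$ cover $\tilde{\mathcal D}\times\mathbb T^d$ up to measure $\varepsilon^{n+d+1}$.

On such a torus, the map $X\mapsto x(\Upsilon(X),X)$ has derivative $(\partial_xX)^{-1}+O(\varepsilon^2)$, which is invertible. The map is homotopic to the identity, so it is a diffeomorphism. Hence the image of the torus under $\Xi$ is a graph, and thus a KAM torus of $H$.

Since $\Xi$ preserves volume, $\mathscr K$ covers $B_{\varepsilon/2}(y_0)\times\mathbb T^d$ up to measure $\varepsilon^{n+d+1}$. Finally, $O(\varepsilon^{-d})$ such balls cover $\mathcal D\setminus\mathcal Z$. ∎

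**Remark 10.** Let $d=2$, $\mathcal D=\overline B_1$ and
$$K=y_1^m+(y_2-\vartheta y_1)^2,\qquad m\ge4\text{ even}.$$
The index is $m-1$ for every $\vartheta$.

If $\vartheta$ is rational, take $k$ parallel to $(1,\vartheta)$. Then Proposition 6 and Theorem 4 give $\mathfrak m(\varepsilon)\asymp\varepsilon^{1/m}$.

If $\vartheta$ is Diophantine, then $K''k\cdot k\ge2(k_2-\vartheta k_1)^2\ge c|k|^{-C}$, so that $\operatorname{meas}Z_k(\eta)\le C|k|^C\sqrt\eta$. Theorem 9 and Proposition 6 (with $k=e_2$) give
$$c\sqrt\varepsilon\le\mathfrak m(\varepsilon)\le C\sqrt\varepsilon\,\log^C(1/\varepsilon).$$

# Appendix

## A Proof of Theorem 1

Let $k\notin\mathcal R$, $k\neq0$. The function $\log(\mathsf N(k)/|\omega_k|)$ is harmonic and non-negative on $\mathbb B_4$. By (1), its infimum on $\mathbb B_1$ is at most $\log A$. Harnack's inequality gives $\gamma=\gamma(d,A)\in(0,1)$ such that
$$|\omega_k|\ge4\gamma\,\mathsf N(k)\quad\text{on }\mathbb B_3,\qquad k\notin\mathcal R. \tag{A.1}$$

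Set
$$\tau=\mu(d+1),\qquad b=2\tau+1,\qquad a=(\mu+3)b+d,$$
and, for $j\ge0$,
$$\lambda_j=2^j\Lambda/s,\qquad r_j=\lambda_j^{-b},\qquad\varepsilon_j=\lambda_j^{-a},\qquad\delta_j=\lambda_j^{2b+d}\varepsilon_j .$$
Let $s_0=s$ and $s_{j+1}=s_j-4/\lambda_j$. Throughout, $\Lambda$ is large in terms of $d,\mu,A$. Note that $s_j\ge s/2$, $r_{j+1}\le r_j/8$ and $\delta_j/r_j=\lambda_j^{-\mu b}$.

### The KAM step

**Lemma A.1.** *Let $\overline B_2=D_0\supset\dots\supset D_j$ be compact sets, and put $W_i=\mathbb B_{r_i}(D_i)\times\mathbb T^d_{s_i}$. For $i\le j$, let $P_i$ be holomorphic on $W_i$ with $|P_i|\le\varepsilon_i$, and let $\bar P_i$ be its average over $\mathbb T^d$. Put $K_j=K+\sum_{i<j}\bar P_i$ and*
$$D_{j+1}=\big\{y\in D_j:\ |k\cdot\nabla K_j(y)|\ge\gamma\,\mathsf N(k)|k|^{-\tau}\ \text{ for }0<|k|_1\le\lambda_j^2\big\}.$$
*Then there is a real-analytic symplectic map $\phi_j:W_{j+1}\to W_j$ such that, on $W_{j+1}$,*
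$$(K_j+P_j)\circ\phi_j=K_{j+1}+P_{j+1},\qquad|P_{j+1}|\le\varepsilon_{j+1},$$
$$|\phi_j-\mathrm{id}|\le\delta_j,\qquad\|\phi_j'-I\|\le C\delta_j/r_j .$$

**Proof.** Write $\lambda=\lambda_j$ and $r=r_j$. Let $y\in D_{j+1}$ and $0<|k|_1\le\lambda^2$. On $\mathbb B_r(y)$, Cauchy's estimates give
$$|\nabla\omega_k|\le\mathsf N(k),\qquad\sum_{i<j}\|\bar P_i''\|\le C\sum_i\varepsilon_ir_i^{-2}\le1 .$$
Since $|k|\le\mathsf N(k)$, the function $k\cdot\nabla K_j$ differs on this ball from its value at $y$ by at most
$$2\,\mathsf N(k)\,r\le\tfrac12\gamma\,\mathsf N(k)|k|^{-\tau}.$$
Both sides carry the factor $\mathsf N(k)$, which is why no upper bound on $K''$ is needed. We conclude that $|k\cdot\nabla K_j|\ge\frac12\gamma\lambda^{-2\tau}$ on $\mathbb B_r(D_{j+1})$.

Let $P_{j,k}$ be the Fourier coefficients of $P_j$, and put
$$V=\sum_{0<|k|_1\le\lambda^2}P_{j,k}\,e^{ik\cdot x},\qquad F_j=\sum_{0<|k|_1\le\lambda^2}\frac{P_{j,k}}{ik\cdot\nabla K_j}\,e^{ik\cdot x}.$$
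We have $|P_{j,k}|\le\varepsilon_je^{-s_j|k|_1}$. Hence, on $\mathbb B_r(D_{j+1})\times\mathbb T^d_{s_j-1/\lambda}$,
$$|F_j|\le C\lambda^{2\tau+d}\varepsilon_j,\qquad|P_j-\bar P_j-V|\le C\lambda^de^{-\lambda/2}\varepsilon_j,\qquad|V|\le3\varepsilon_j .$$
The Hamiltonian vector field of $F_j$ is therefore bounded by $\delta_j$ on $\mathbb B_{3r/4}(D_{j+1})\times\mathbb T^d_{s_j-2/\lambda}$. For $0\le t\le1$, its flow $\phi^t$ maps
$$\mathbb B_{r/4}(D_{j+1})\times\mathbb T^d_{s_j-3/\lambda}\quad\text{into}\quad\mathbb B_{r/2}(D_{j+1})\times\mathbb T^d_{s_j-2/\lambda}.$$
Let $\phi_j=\phi^1$. The two bounds on $\phi_j$ follow, the second by Cauchy's estimate.

Since $\frac{d}{dt}K_j\circ\phi^t=-V\circ\phi^t$, the new perturbation is
$$P_{j+1}=(P_j\circ\phi^1-P_j)+(P_j-\bar P_j-V)-\int_0^1(V\circ\phi^t-V)\,dt .$$
Therefore, on $W_{j+1}$,
$$|P_{j+1}|\le C\varepsilon_j\big(\delta_j/r+\lambda^de^{-\lambda/2}\big)\le2^{-a}\varepsilon_j=\varepsilon_{j+1}.\qquad∎$$

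### Iteration and convergence

Start from $P_0=P$ and apply Lemma A.1 repeatedly. If some $D_j$ is empty, the objects defined over it are void. Put $D_\infty=\bigcap_jD_j$ and $\Phi_j=\phi_0\circ\dots\circ\phi_{j-1}$. By the chain rule,
$$\|\Phi_j'-I\|\le\tfrac14\ \text{ on }W_j,\qquad|\Phi_{j+1}-\Phi_j|\le2\delta_j\ \text{ on }W_{j+1}.$$
So $\Phi_j$ converges uniformly on $D_\infty\times\mathbb T^d_{s/2}$ to a continuous map $\Phi_\infty$ that is holomorphic in $x$.

Fix $y\in D_\infty$. The derivative bound shows that $\Phi_\infty(y,\mathbb T^d)$ is an analytic graph of slope at most $1/3$. It is Lagrangian, being a $C^1$ limit of Lagrangian tori. The vectors $\nabla K_j(y)$ converge to a limit $\omega_*$, and $|k\cdot\omega_*|\ge\gamma|k|^{-\tau}$ for all $k\ne0$. Moreover $|\nabla P_j(y,x)|\le C\varepsilon_j/r_j\to0$ for real $x$.

Let $X_H$ denote the vector field of $H=K+P$. Passing to the limit in $X_H\circ\Phi_j=\Phi_j'\,X_{K_j+P_j}$ gives
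$$X_H\circ\Phi_\infty=\partial_x\Phi_\infty\ \omega_* .$$
Hence $\Phi_\infty(D_\infty\times\mathbb T^d)\subset\mathscr K^1$.

### The discarded actions

Choose smooth functions $\chi_j$ equal to 1 on $B_{r_j/4}(D_j)$, supported in $B_{r_j/2}(D_j)$, and with derivatives of order $i\le\mu+2$ bounded by $Cr_j^{-i}$. Put $K_*=K+\sum_j\chi_j\bar P_j$ on $B_3$. Then
$$\|K_*-K\|_{C^{\mu+2}}\le C\sum_j\varepsilon_jr_j^{-\mu-2}\le C\Lambda^{-b},$$
and on $D_j$ we have $|\nabla K_*-\nabla K_j|\le C\varepsilon_j/r_j\le\gamma\lambda_j^{-2\tau}$.

Let $g_k=k\cdot\nabla K_*/\mathsf N(k)$. The last bound and $|k|\le\mathsf N(k)$ give
$$\overline B_2\setminus D_\infty\subset\bigcup_{k\ne0}\big\{y\in\overline B_2:\ |g_k(y)|<2\gamma|k|^{-\tau}\big\}.$$
The function $g_k$ is $C\Lambda^{-b}$-close to $\omega_k/\mathsf N(k)$ in $C^{\mu+1}(B_3)$. If $k\notin\mathcal R$, the corresponding set is empty by (A.1). If $k\in\mathcal R$, we have $\|g_k\|_{C^{\mu+1}(B_3)}\le C$ by Cauchy's estimates and $[g_k]_{y,1}\ge1/(2A)$ by (1). By Lemma B.2, the set then has measure at most $C|k|^{-\tau/\mu}$. Thus
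$$\operatorname{meas}(\overline B_2\setminus D_\infty)\le C\sum_{k\in\mathcal R}|k|^{-d-1}. \tag{A.2}$$

### The measure in phase space

Multiply $F_j$ by a smooth function of $y$ with values in $[0,1]$, equal to 1 on $B_{r_j/2}(D_{j+1})$ and supported in $B_{3r_j/4}(D_{j+1})$. The time-one map of the product is a symplectic diffeomorphism of $\mathbb R^d\times\mathbb T^d$. It agrees with $\phi_j$ at the real points of $W_{j+1}$, and it changes the actions by at most $\delta_j$.

Composing these maps, we see that $\Phi_j$, restricted to $D_\infty\times\mathbb T^d$, extends to a volume-preserving diffeomorphism that changes the actions by less than 1. Every point of $B_1\times\mathbb T^d$ outside $\Phi_j(D_\infty\times\mathbb T^d)$ is therefore the image of a point of $(\overline B_2\setminus D_\infty)\times\mathbb T^d$. Hence
$$\operatorname{meas}\big((B_1\times\mathbb T^d)\setminus\Phi_j(D_\infty\times\mathbb T^d)\big)\le(2\pi)^d\operatorname{meas}(\overline B_2\setminus D_\infty).$$
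Every neighbourhood of the compact set $\Phi_\infty(D_\infty\times\mathbb T^d)$ contains $\Phi_j(D_\infty\times\mathbb T^d)$ for large $j$. Shrinking the neighbourhood, we obtain the same inequality for $\Phi_\infty$. Together with (A.2), this proves (2). ∎

## B Tools

### B.1 Doubling

**Lemma B.1.** *Assume (R), and let $g=\omega_\ell$, $y\in\mathcal U$ and $0<r\le R$. Then, with $A_1=C(d,\mu)A$,*
$$[g]_{y,r}\le\|g\|_{y,r}\le A_1[g]_{y,r},\qquad[g]_{y,tr}\le t^\mu[g]_{y,r}\quad(t\ge1).$$

**Proof.** The first inequality is Cauchy's, and the last is immediate from the definition. The Taylor polynomial of $g$ of degree $\mu$ at $y$ is bounded on $\mathbb B_r(y)$ by $C(d,\mu)[g]_{y,r}$. The remainder is bounded on $\mathbb B_R(y)$ by $(A+C)[g]_{y,R}$ and vanishes to order $\mu+1$ at $y$. By Schwarz's lemma, on $\mathbb B_r(y)$ it is at most
$$(A+C)(r/R)^{\mu+1}[g]_{y,R}\le(A+C)[g]_{y,r}.\qquad∎$$

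### B.2 Sublevel sets

The next lemma is classical [Pya69], [Rüs01, Theorem 17.1].

**Lemma B.2.** *Let $g$ be a real function with $\|g\|_{C^{\mu+1}(B_3)}\le M_0$, and suppose that $[g]_{y,1}\ge b_0>0$ for all $y\in\overline B_2$. Then, for $t>0$,*
$$\operatorname{meas}\{y\in\overline B_2:\ |g(y)|<t\}\le C(d,\mu,M_0,b_0)\,t^{1/\mu}.$$

**Proof.** We may assume that $t<\min(1,b_0/2)$. Cover $\overline B_2$ by a bounded number of balls, on each of which $|\partial_v^ig|\ge b_0/2$ for some $v\in\mathbb S$ and $i\le\mu$. The balls with $i=0$ do not meet the set.

On the other balls, apply the following standard fact along the lines parallel to $v$, and use Fubini's theorem. If $i\ge1$ and $|f^{(i)}|\ge b'$ on an interval, then $\operatorname{meas}\{|f|<t\}\le C_i(t/b')^{1/i}$. ∎

### B.3 Tubular neighbourhoods of resonances

**Lemma B.3.** *Assume (R). Let $\ell\ne0$ and $t>0$, and let $B$ be a real ball of radius $T\le2R$. Then the set*
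$$E=\{y\in B\cap\mathcal U:\ \operatorname{dist}(y,\Sigma_\ell)<t\}$$
*has measure at most $C\,T^{d-1}t$, with $C=C(d,\mu,A)$.*

**Proof.** Let $g=\omega_\ell$ and $u=C_*t$, where $C_*=C_*(d,\mu,A)>1$ is fixed below. Covering $B$ by a bounded number of smaller balls, we may assume that $T\le R/8$. We may also assume that $u\le T/2$, since otherwise the claim is trivial.

For $r\le R/8$, call $v\in\mathbb S$ *good for $(y,r)$* if the function $f(\zeta)=g(y+\zeta v)$ of one complex variable satisfies
$$\max_{|\zeta|\le r}|f|\ge c_0\,[g]_{y,r}.$$
We can choose $c_0=c_0(d,\mu)$ so that the good directions fill at least $3/4$ of $\mathbb S$. Indeed, by compactness, a real homogeneous polynomial of degree at most $\mu$ has modulus at least $c_0$ times its maximum on $3/4$ of $\mathbb S$. Apply this to the Taylor term that realizes $[g]_{y,r}$, and use Cauchy's inequality for $f$.

If $v$ is good for $(y,r)$, Lemma B.1 gives
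$$\sup_{|\zeta|<8r}|f|\le A_2\max_{|\zeta|\le r}|f|,\qquad A_2=8^\mu A_1/c_0. \tag{B.1}$$
We draw two consequences.

(i) *If $v$ is good for $(y,T)$, then $f$ has at most $C$ zeros in $|\zeta|\le3T$.* This follows from (B.1) and Jensen's formula, applied with radii $4T$ and $7T$ about a point where $|f|$ attains its maximum on $|\zeta|\le T$.

(ii) *If $y\in E$ and $v$ is good for $(y,u)$, then $f$ has a zero in $|\zeta|<2u$.* Suppose not, and let $M_1=\sup_{|\zeta|<2u}|f|$. The function $\log(M_1/|f|)$ is harmonic and non-negative on this disc. By (B.1), it is at most $\log A_2$ at some point of $|\zeta|\le u$. Harnack's inequality gives
$$|g(y)|\ge A_2^{-3}M_1\ge A_2^{-3}c_0\,[g]_{y,u}.$$
On the other hand, $g$ has a zero within distance $t$ of $y$, so Schwarz's lemma gives
$$|g(y)|\le2(t/u)\|g\|_{y,u}\le2A_1C_*^{-1}[g]_{y,u}.$$
For large $C_*$ these two bounds are incompatible.

Let $E_v$ be the set of $y\in E$ such that $v$ is good for both $(y,T)$ and $(y,u)$. Consider a real line parallel to $v$ that meets $E_v$, and parametrize it from one of the points of intersection. By (ii), every point of $E_v$ on this line is within $2u$ of a complex zero of the corresponding function $f$, and this zero lies in $|\zeta|\le3T$. By (i), there are at most $C$ such zeros. So $E_v$ meets the line in a set of length at most $Cu$, and $\operatorname{meas}E_v\le CT^{d-1}t$.

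Each $y\in E$ belongs to $E_v$ for at least half of the directions $v$. Averaging over $v\in\mathbb S$ completes the proof. ∎
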